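\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\dbar}{\bar\partial}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Partial data for measurable quasilinear conductivities]{Partial data Calder\'on problem for measurable quasilinear conductivities in dimension 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a nonlinear, partial data version of the Astala--P\"aiv\"arinta theorem. On a simply connected planar domain, the Dirichlet-to-Neumann map on any open part of the boundary determines a uniformly elliptic law $A(x,u,\nabla u)$ up to a quasiconformal change of variables, and determines an isotropic law uniquely. The law is only measurable in $x$ and $C^1$ in the other variables. We linearize once, at every solution, and each linearized problem yields a change of variables. A nonlinear Runge theorem and a topological argument show that all these changes of variables coincide.
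\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded, simply connected domain with smooth boundary. We study real solutions of
\begin{equation}\label{bvp}
\begin{cases}
\dv A(x,u,\nabla u)=0&\text{in }\Omega,\\
u=f&\text{on }\partial\Omega.
\end{cases}
\end{equation}
The law $A:\Omega\times\R\times\R^2\to\R^2$ is measurable in $x$, and there is $\lambda\ge1$ such that for almost every $x$:
\begin{itemize}
\item[(i)] the map $(t,\xi)\mapsto A(x,t,\xi)$ is $C^1$, and $A(x,t,0)=0$ for all $t$;
\item[(ii)] $|\partial_tA|+|\partial_\xi A|\le\lambda$, and $(\partial_\xi A)\eta\cdot\eta\ge\lambda^{-1}|\eta|^2$ for all $\eta\in\R^2$.
\end{itemize}
We call $A$ \emph{isotropic} if $A=\gamma(x,t,\xi)\xi$ with a scalar $\gamma$. An example is $\gamma=\gamma_0(x)+\gamma_1(x,t)(1+|\xi|^2)^{-1/2}$, where $\gamma_0^{\pm1}$, $\gamma_1$, $\partial_t\gamma_1$ are bounded, $\gamma_0>0$, $\gamma_1\ge0$, and $\gamma_1$ is $C^1$ in $t$.

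Problem \eqref{bvp} has a unique solution $u_f\in H^1(\Omega)$ for each $f\in H^{1/2}(\partial\Omega)$; see Section~\ref{s:runge}. Given a nonempty open set $\Gamma\subset\partial\Omega$, define the partial Dirichlet-to-Neumann map by
\[
\langle\Lambda_A^\Gamma(f),\varphi\rangle=\int_\Omega A(x,u_f,\nabla u_f)\cdot\nabla\varphi\,dx,
\]
where $\varphi\in H^1(\Omega)$, and both $f$ and $\varphi|_{\partial\Omega}$ are compactly supported in $\Gamma$. A quasiconformal map $F:\Omega\to\Omega$ extends to a homeomorphism of $\ol\Omega$, and it acts on laws by
\[
F^*A(x,t,\xi)=(\det DF)\,DF^{-1}A\big(F(x),t,DF^{-T}\xi\big).
\]

Our main result is the following.

\begin{thm}\label{main}
Let $\Gamma\subset\partial\Omega$ be any nonempty open set, and let $A_1,A_2$ satisfy (i) and (ii). Then
\begin{equation}\label{data}
\Lambda_{A_1}^\Gamma(f)=\Lambda_{A_2}^\Gamma(f)\qquad\text{for all }f\in C_c^\infty(\Gamma)
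\end{equation}
if and only if there is a quasiconformal map $F$ of $\Omega$ onto itself with $F|_\Gamma=\mathrm{id}$ and
\[
A_1(x,t,\xi)=F^*A_2(x,t,\xi)\qquad\text{for a.e. }x\text{ and all }(t,\xi).
\]
If both laws are isotropic, then \eqref{data} implies $A_1=A_2$.
\end{thm}

No part of the law is assumed known, either at the boundary or at zero gradient. We will deduce the theorem from a statement about local solutions.

\begin{prop}\label{prop}
Assume \eqref{data}. There is a quasiconformal map $F$ of $\Omega$ onto itself, equal to the identity on an open arc $\Gamma'\subset\Gamma$, such that
\begin{equation}\label{fluxes}
A_1(x,u,\nabla u)=F^*A_2(x,u,\nabla u)\qquad\text{a.e. in }B
\end{equation}
for every disc $B\Subset\Omega$ and every solution $u\in H^1(B)$ of $\dv A_1(x,u,\nabla u)=0$.
\end{prop}

\subsection{Motivation and previous literature}

For linear equations in the plane, Nachman \cite{Na} proved uniqueness for conductivities with two derivatives. Astala and P\"aiv\"arinta \cite{AP} removed all smoothness assumptions, and with Lassas \cite{ALP} they treated symmetric anisotropic conductivities. These results use the whole boundary. Measurements on an arbitrary arc were treated for regular coefficients in \cite{IUY10,IUY12,GT11}. In higher dimensions, recent preprints give uniqueness from one boundary patch for smooth metrics \cite{O1}, and a counterexample for bounded measurable scalar conductivities in $\R^3$ \cite{O2}. By the latter, Theorem~\ref{main} has no three-dimensional analogue.

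Laws of the form $\gamma(x,u)\nabla u$ were recovered by Sun \cite{Su96}, and their anisotropic versions by Sun and Uhlmann \cite{SU}. Hervas and Sun \cite{HS} treated special classes of laws $A(x,\nabla u)$; see also the conjectures in \cite{Su05}. Mu\~noz and Uhlmann \cite{MU} singled out the general conductivity $\gamma(x,u,\nabla u)$ as an open problem. For conductivities that are regular in $x$ and holomorphic in the gradient, higher-order linearization gave uniqueness in dimensions $n\ge3$ \cite{CFKKU} and $n=2$ \cite{LW}. Partial data results of this type are due to Kian, Krupchyk and Uhlmann \cite{KKU}, and to Wu and Zhou \cite{WZ}, whose paper is our starting point. There $\gamma(x,t,0)=1$, and the two conductivities agree to infinite order on the boundary.

Higher-order linearization is not available under (i) and (ii). A $C^1$ law has no Taylor series, and for measurable laws, such as those of composite materials, even small solutions can have unbounded gradients. In return for dropping regularity, we use boundary values of all sizes and the global bounds (ii). Thus Theorem~\ref{main} does not formally contain the small data theorem of \cite{WZ}. We also do not treat domains with holes, or laws such as $\gamma(x,t)\xi$ for which $\partial_tA$ is unbounded.

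We linearize once, as in \cite{Is,Su96,SU}, but at every solution $u_f$. The linearized equation is anisotropic even if $A$ is isotropic. Hence it is determined only up to a change of variables $F_f$, which may depend on $f$. For the $p$-Laplacian with smooth weight, C\^arstea and Feizmohammadi \cite{CF} removed this ambiguity using the special structure of the equation. For a general law we steer a solution from the boundary so that it stays frozen in one region and changes in a neighboring one (Lemma~\ref{nlrunge}). The change of variables follows the solution in each region separately (Lemma~\ref{local}). If $F_f$ depended on $f$, a suitable choice of regions would tear it apart (Lemma~\ref{const}).

The linear theorem that we need, with partial data, nonsymmetric measurable coefficients and a drift, is proved in Section~\ref{s:lin}. The Beltrami reduction and the use of subexponential bounds come from \cite{AP}. Generalized powers and the similarity principle go back to Bers \cite{Be}, and the removal of a drift by a positive multiplier is as in \cite{Al}. The idea of recognizing point evaluations from their action on zero-free functions comes from the Gleason--Kahane--\.Zelazko theorem and its nonlinear version \cite{KS}. The duality argument for Runge approximation is that of Lax \cite{La} and Malgrange.

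\section{Runge solutions}\label{s:runge}

Let $D$ be a smooth Jordan domain, and let $J$ be the rotation by $\pi/2$. Denote by $\cL$ the class of operators
\[
Lw=\dv(a\nabla w+bw),\qquad |a|+|b|\le\lambda,\qquad a\eta\cdot\eta\ge\lambda^{-1}|\eta|^2,
\]
with real measurable coefficients in $D$. The matrix $a$ need not be symmetric. Operators given on a subdomain are extended by $\Delta$. A bound is \emph{uniform} if it depends only on $\lambda$ and the sets involved. We write $\cB(w,\varphi)=\int_D(a\nabla w+bw)\cdot\nabla\varphi$. A solution in a simply connected open set has a stream function $w^*$, defined up to a constant by $\nabla w^*=J(a\nabla w+bw)$.

We use the uniform interior Caccioppoli, Harnack and $W^{1,q}$ estimates, with some $q>2$ \cite{GT,Me}. We also use the following facts from \cite[Chapters 3, 5 and 6]{AIM}.
\begin{itemize}
\item[(Q1)] A $K$-quasiregular map is a holomorphic function composed with a $K$-quasiconformal map. Hence unique continuation, the argument principle, and the theorems of Rouch\'e and Hurwitz hold. Weak $H^1$ limits of $K$-quasiregular maps are $K$-quasiregular, constants being allowed.
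\item[(Q2)] The $K$-quasiconformal maps of the sphere normalized at three points form a compact family. So do those between two smooth Jordan domains, normalized at three boundary points. If the Beltrami coefficients of a convergent sequence converge in measure on an open set, the limit map has the limiting coefficient there.
\item[(Q3)] If $\|\mu\|_\infty<1$, the equation $\dbar\varphi=\mu\ol{\partial\varphi}$ has exactly one quasiconformal solution $\varphi:\C\to\C$ that fixes $0$ and $1$.
\end{itemize}

\begin{lemma}\label{gauge}
For each $L\in\cL$ there are $m\in W^{1,q}(D)$ and $h\in W_0^{1,q}(D)$, with uniformly bounded norms and $m\ge1/C$, such that $Lm=0$ and $h=m^*$. If $\tilde a=ma+hJ$ and $U=w/m$, then
\begin{equation}\label{gaugeid}
\cB(w,\varphi)=\int_D\tilde a\nabla U\cdot\nabla\varphi,\qquad w,\varphi\in H^1(D).
\end{equation}
If $w$ is a local solution, then $V=w^*-hU$ satisfies $\nabla V=J\tilde a\nabla U$.
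\end{lemma}

\begin{proof}
The form $\cB$ on $H^1(D)$ is Fredholm of index zero, and $\cB(\cdot,1)=0$. So there is $w$ with $w^+\ne0$ and $\cB(w,\cdot)=0$. Test with $\varphi\min(w^+/\delta,1)$, where $\varphi\ge0$ is smooth, and let $\delta\to0$. This gives $\cB(w^+,\varphi)\le0$. Applying the same inequality to $\sup\varphi-\varphi$ gives $\cB(w^+,\cdot)=0$. After flattening the boundary and reflecting evenly, the interior estimates apply to $w^+$ up to $\partial D$. Take $m=w^+/\sup w^+$. Its flux has zero normal component, so it has a stream function $h$ vanishing on $\partial D$. Both remaining assertions follow from the identity $a\nabla w+bw=\tilde a\nabla U-J\nabla(hU)$, valid for all $w$.
\end{proof}

The functions $m^{\pm1}$ are multipliers of $H^1$. By \eqref{gaugeid}, the Dirichlet problems for $L$ and its adjoint $L^*$ are therefore well posed in every smooth open set $O\subset D$, with the uniform estimate
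\begin{equation}\label{est}
\|w\|_{H^1(O)}\le C\big(\|w\|_{H^{1/2}(\partial O)}+\|Lw\|_{H^{-1}(O)}\big)
\end{equation}
and its analogue for $L^*$. Nonnegative boundary values give nonnegative solutions. The map $U+iV$ is $K$-quasiregular with uniform $K$. Since $L^*\chi=0$ means $\dv(\tilde a^T\nabla\chi)=0$, such a $\chi$ is also locally the real part of a $K$-quasiregular map.

\begin{lemma}\label{ucp}
Let $\omega\subset D$ be open and connected, and let $L_n\in\cL$. Suppose that $L_nw_n=0$ in $\omega$, or that $L_n^*w_n=0$ in $\omega$. If $w_n$ is bounded in $L^2_\loc(\omega)$ and tends to zero in $L^2$ on a nonempty open subset, then $w_n\to0$ in $W^{1,q}_\loc(\omega)$.
\end{lemma}

\begin{proof}
On a disc compactly contained in $\omega$, the functions $w_n/m_n$, respectively $w_n$, are real parts of $K$-quasiregular maps bounded in $H^1$. By (Q1), if the real part of a weak limit vanishes on an open set, then it vanishes on the disc. A chain of discs gives convergence in $L^2_\loc(\omega)$, and the interior estimates finish the proof.
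\end{proof}

Now let $A$ satisfy (i) and (ii). If the second argument of $A$ is frozen at a function in $L^2$, the Dirichlet problem is strongly monotone, and its solution obeys an $H^1$ bound independent of that function. Schauder's theorem therefore gives a solution of the nonlinear problem. By the fundamental theorem of calculus, the difference $w$ of two solutions solves an equation of class $\cL$, and the difference of their fluxes is $a\nabla w+bw$. So \eqref{est} gives uniqueness and Lipschitz dependence on the boundary values. Note also that constants are solutions.

If the coefficients of $L_n\in\cL$ converge in measure, then the solutions with fixed boundary values converge in $H^1$, by \eqref{est} and dominated convergence. Apply this to difference quotients. It follows that $f\mapsto u_f\in H^1$ is $C^1$ on finite-dimensional spaces of boundary values. Its derivative in the direction $g$ is the solution $w_g$, with boundary value $g$, for the operator $L_f\in\cL$ with coefficients
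\[
a=\partial_\xi A(x,u_f,\nabla u_f),\qquad b=\partial_tA(x,u_f,\nabla u_f).
\]
The derivative of the flux is $a\nabla w_g+bw_g$. By the interior $W^{1,q}$ estimate, $u_f$ and the stream function of its flux, normalized at an interior point, are also $C^1$ in $f$ in the topology of locally uniform convergence.

In the next two lemmas, $\Sigma\subset\partial D$ is nonempty and open, $N$ is a fixed neighborhood of $\Sigma$, and $O\Subset D$ is a finite union of smooth Jordan domains with disjoint closures.

\begin{lemma}\label{runge}
Let $\mathcal K\subset H^{1/2}(\partial O)$ be compact, and let $\eps>0$. There are a finite-dimensional space $X'\subset C_c^\infty(\Sigma)$ and a bounded map $(L,\psi)\mapsto g(L,\psi)\in X'$, defined for $\psi\in\mathcal K$ and for $L\in\cL$ equal to $\Delta$ in $N\cap D$, such that
\[
\|w_{g(L,\psi)}-\psi\|_{H^{1/2}(\partial O)}\le\eps.
\]
The map is continuous when the coefficients carry the topology of convergence in measure.
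\end{lemma}

\begin{proof}
Let $X_n$ be increasing finite-dimensional spaces whose union is dense in $C_c^\infty(\Sigma)$. Using $H^{1/2}$ norms on $\partial O$ and $\partial D$, minimize $\|w_g-\psi\|^2+n^{-1}\|g\|^2$ over $X_n$. For fixed $n$, the minimizer is bounded and continuous in $(L,\psi)$. Suppose that no $n$ gives the required accuracy. Then there are $L_n,\psi_n$ with minimizers $g_n$ whose residuals $r_n=\psi_n-w^n_{g_n}$ have norm greater than $\eps$. Here $w_g^n$ denotes the solution for $L_n$. Minimality gives
\[
\|r_n\|^2+n^{-1}\|g_n\|^2\le C,\qquad (r_n,w_g^n)=n^{-1}(g_n,g)\quad\text{for }g\in X_n.
\]
Thus $(r_n,w_g^n)\to0$ for each $g\in\bigcup_kX_k$. Taking $g=g_n$ gives $\|r_n\|^2\le(r_n,\psi_n)$. Since $\mathcal K$ is compact, it suffices to show that $r_n\rightharpoonup0$ along a subsequence.

Define $\chi_n\in H_0^1(D)$ by $\cB_n(\varphi,\chi_n)=(r_n,\varphi|_{\partial O})$ for all $\varphi\in H_0^1(D)$. We may assume that $\chi_n\rightharpoonup\chi$ in $H_0^1(D)$. Let $\tilde g$ be a smooth extension of $g\in\bigcup_kX_k$ supported in $N\setminus\ol O$. Testing with $w_g^n-\tilde g$ gives
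\[
\int_D\nabla\tilde g\cdot\nabla\chi_n=-(r_n,w_g^n)\longrightarrow0.
\]
So $\chi$ is harmonic near $\Sigma$ with zero Cauchy data, and it vanishes near $\Sigma$. By Lemma~\ref{ucp}, $\chi=0$ in the connected set $D\setminus\ol O$.

On each component of $O$, the function $\chi$ therefore lies in $H_0^1$, and it is the real part of a quasiregular map in $H^1$. The Jacobian of this map has integral zero, so $\chi=0$ there too. Lemma~\ref{ucp} now shows that $\nabla\chi_n\to0$ in $L^2_\loc(D\setminus\partial O)$. Being bounded in $L^2(D)$, it tends to zero in $L^1(D)$. Hence $(r_n,\varphi)=\cB_n(\varphi,\chi_n)\to0$ for all $\varphi\in C_c^\infty(D)$, as required.
\end{proof}

\begin{lemma}\label{nlrunge}
Let $A$ satisfy (i) and (ii) in $D$, with $A=\xi$ in $N\cap D$. Let $\tilde u_s$, $0\le s\le1$, be solutions in $O$ whose traces form a $C^1$ path in $H^{1/2}(\partial O)$. Suppose that $\tilde u_0=u_f|_O$ for some $f\in C_c^\infty(\Sigma)$. Then there are $C^1$ paths $s\mapsto f_s^n$, each in a finite-dimensional subspace of $C_c^\infty(\Sigma)$, such that $f_0^n=f$ and
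\begin{equation}\label{paths}
\sup_s\|u_{f_s^n}-\tilde u_s\|_{H^1(O)}\to0,\qquad \sup_{n,s}\|\partial_su_{f_s^n}\|_{H^1(O)}<\infty.
\end{equation}
In particular, every solution in $H^1(O)$ is a limit in $H^1(O)$ of solutions $u_f$ with $f\in C_c^\infty(\Sigma)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{runge} with $\eps=1/n$ to the compact set of functions $\psi_s=\partial_s(\tilde u_s|_{\partial O})$. The ordinary differential equation
\[
\partial_sf_s^n=g(L_{f_s^n},\psi_s),\qquad f_0^n=f,
\]
in $f+X'$ has a bounded continuous right-hand side. By Peano's theorem it has a solution on $[0,1]$. Along it, $\|\partial_su_{f_s^n}-\psi_s\|_{H^{1/2}(\partial O)}\le1/n$. By integration, the same bound holds for the trace of $u_{f_s^n}-\tilde u_s$. Now \eqref{est} gives \eqref{paths}. For the last assertion, start from $f=0$ and take the solutions in $O$ with traces $s\tilde u|_{\partial O}$, where $\tilde u$ is the given solution.
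\end{proof}

\section{Proof of the proposition: the linear step}\label{s:lin}

Choose a small open arc $\Gamma'$ with $\ol{\Gamma'}\subset\Gamma$, and push $\partial\Omega$ slightly outward along it. This gives a smooth Jordan domain $D\supset\Omega$ such that $\partial\Omega\cap D=\Gamma'$, the set $E=D\setminus\ol\Omega$ is connected, and $\Sigma=\partial D\setminus\partial\Omega$ is an open arc. Fix $x_0\in E$.

In this section, $L_1,L_2\in\cL$ are equal to $\Delta$ in $E$, and their partial Dirichlet-to-Neumann maps for $(\Omega,\Gamma)$ agree. Fix three points of $\Sigma$ in positive order. Let $z_j$ be the quasiconformal map of $D$ onto the upper half-plane that is an isothermal coordinate for the symmetric part of $a_j$ and sends these points to $0,1,\infty$. By (Q2), there are $R_0>1$ and an open arc $\Sigma_0\subset\Sigma$, depending only on $\lambda$ and the geometry, such that
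\[
|z_j|<R_0\ \text{ on }\ol\Omega,\qquad |z_j|>R:=5R_0\ \text{ on }\ol{\Sigma_0}.
\]
Put $X=C_c^\infty(\Sigma_0)$. For $g\in X$, let $w_g^j$ solve $L_jw=0$ in $D$ with boundary value $g$. Normalize its stream function $w_g^{j*}$ to vanish at $x_0$.

\begin{prop}\label{linear}
We have $z_1=z_2$ in $E$. Put $F=z_2^{-1}\circ z_1$. There are functions $\alpha,\beta$ on $D$ such that
\begin{equation}\label{transfer}
w_g^2\circ F=\alpha w_g^1,\qquad w_g^{2*}\circ F=w_g^{1*}+\beta w_g^1\qquad\text{for all }g\in X.
\end{equation}
The function $\alpha$ is positive and uniformly bounded on compact subsets of $D$.
\end{prop}

\subsection{Reflection}
Apply Lemma~\ref{gauge} to $L_j$. In the coordinate $z_j$, the matrix $\tilde a$ becomes $\sigma I+\kappa J$, where $\sigma>0$ and $\sigma^{\pm1},\kappa$ are bounded. Put $\zeta=\sigma+i\kappa$. The system for $(U,V)$ reads $\dbar V=i\zeta\,\dbar U$. Equivalently, $\phi=-V+iU$ solves
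\begin{equation}\label{belt}
\dbar\phi=\nu\,\ol{\partial\phi},\qquad \nu=\nu_j:=\frac{\zeta-1}{\zeta+1},\qquad \|\nu_j\|_\infty<1.
\end{equation}
Extend $\nu_j$ by $\nu_j(\bar z)=\ol{\nu_j(z)}$, and call any function with this property \emph{symmetric}. By reflection, symmetric solutions of \eqref{belt} correspond to pairs $(w,w^*)$ with $w=0$ on the relevant part of $\partial D$. We call the union of $z_j(E\cup\Sigma)$ and its mirror image the \emph{exterior region}. In $E$, the function $\zeta=m+ih$ is holomorphic, and it is real on $\Sigma$. So $\nu_j$ is smooth in the exterior region, including at $0$ and $\infty$.

Let $\phi$ be a symmetric solution for $\nu_1$ in a neighborhood of $z_1(\ol\Omega)$ and its mirror image, and let $(w,w^*)$ be the corresponding pair. Replace $w$ in $\Omega$ by the $L_2$-solution with the same trace. This trace is supported in $\ol{\Gamma'}$, so by hypothesis the change in the flux is divergence free in $D$. The change vanishes in the connected set $E$. Thus it has a stream function vanishing in $E$, which we add to $w^*$. The new pair defines a symmetric solution $T\phi$ for $\nu_2$. The map $T$ is linear and invertible, and it does not change $(w,w^*)$ in $E$.

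In the exterior region, $W=-w^*+iw$ extends as a symmetric holomorphic function. With $m$ extended evenly and $h$ oddly,
\[
\re\phi=\re W+(h/m)\im W,\qquad \im\phi=(1/m)\im W.
\]
This substitution is continuous and triangular, with positive diagonal. Therefore
\begin{equation}\label{compare}
|\phi|\asymp|W|\asymp|T\phi|\qquad\text{at corresponding exterior points,}
\end{equation}
and the three functions have the same winding numbers along closed exterior curves that avoid their zeros.

\subsection{Generalized powers}
We write $B(p,r)$ for a disc, and $B_r=B(0,r)$.

\begin{lemma}\label{powers}
Let $\nu$ be symmetric and smooth near $0$ and $\infty$, with $\|\nu\|_\infty=k<1$. For every integer $n\ne0$ there is a symmetric solution $P_n$ of \eqref{belt} in $\C\setminus\{0\}$, with winding number $n$ on circles about $0$, such that $(P_n-\nu\ol{P_n})/z^n\to1$ as $z\to0$. For every $\eps>0$,
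\begin{equation}\label{size}
C_\eps^{-1}e^{-\eps|n|}|z|^n\le|P_n(z)|\le C_\eps e^{\eps|n|}|z|^n,
\end{equation}
with $C_\eps$ independent of $n$ and $z$. For $n>0$, $P_n$ is a solution in $\C$.
\end{lemma}

\begin{proof}
Let $\theta$ be a real continuous function on $\C\setminus\{0\}$ with $\theta(\bar z)=-\theta(z)$. Let $\varphi$ be given by (Q3) for $\mu=\nu(e^{-2i\theta}\bar z/z)^{n-1}$. By uniqueness, $\varphi$ is symmetric. Consider the map $\theta\mapsto\arg(\varphi/z)$, where the branch vanishes at $1$. By compactness and uniqueness, it is continuous with relatively compact range for locally uniform convergence. The Schauder--Tychonoff theorem gives a fixed point. Then $\dbar\varphi=\nu(\bar\varphi/\varphi)^{n-1}\ol{\partial\varphi}$, so $P=\varphi^n$ solves \eqref{belt}.

Fix a compact annulus $S$ about $0$ with $\nu$ smooth near the closure of its complement. Since $\varphi$ belongs to a fixed normalized quasiconformal family, $\|\partial P/P\|_{L^q(S)}\le C|n|$ for some $q>2$. Choose $2<q'<q$, and define $r$ by $1/r+1/q=1/q'$. Take $\nu_\eps$ smooth on the sphere with $|\nu_\eps|\le k$, $\nu_\eps=\nu$ outside $S$, and $\|\nu-\nu_\eps\|_{L^r}\le\eps$. The function $H=P-\nu_\eps\ol P$ satisfies $|H|\asymp|P|$ and
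\[
\dbar H=(\nu-\nu_\eps)\ol{\partial P}-(\dbar\nu_\eps)\ol P.
\]
So $\dbar H/H$ is the sum of a function supported in $S$, of $L^{q'}$ norm at most $C\eps|n|$, and a function bounded by $C_\eps(1+|z|)^{-2}$. Its Cauchy transform $\Theta$ is continuous on $\C$, with $|\Theta|\le C\eps|n|+C_\eps$.

The function $He^{-\Theta}$ is holomorphic and zero-free in $\C\setminus\{0\}$. It tends to $0$ or $\infty$ at each puncture and has winding number $n$. Thus it equals $cz^n$. The number $ce^{\Theta(0)}$ is the limit of $(P-\nu\ol P)/z^n$ at $0$, so it is real and independent of $\eps$. Dividing $P$ by it gives $P_n$. Renaming $\eps$ gives \eqref{size}.
\end{proof}

Put $P_0=1$.

\begin{lemma}\label{expand}
Let $\nu=\nu_1$ or $\nu_2$, and let $\phi$ be a bounded symmetric solution in $B_r$. Then $\phi=\sum_{n\ge0}c_nP_n$ in $B_r$, with real coefficients satisfying
\[
|c_n|\le C(r,r')\,(r')^{-n}\sup_{B_r}|\phi|\qquad\text{for every }r'<r.
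\]
A symmetric solution in $\C$ that is $O(|z|^n)$ both at $0$ and at $\infty$ is a real multiple of $P_n$.
\end{lemma}

\begin{proof}
Near $0$, the holomorphic functions $W$ associated with $\phi$ and $P_n$ have real Taylor coefficients. By \eqref{compare} and \eqref{size}, the one associated with $P_n$ vanishes to order exactly $n$. So there are unique real $c_n$ with $\phi-\sum_{k\le n}c_kP_k=O(|z|^{n+1})$ for all $n$.

Let $\tilde P_{-n}$, $n\ge1$, be the negative powers for the coefficient $\bar\nu$. If $\psi$ is a solution for $\bar\nu$, then
\[
d\psi\wedge d\phi=\big(\nu\,\partial\psi\,\ol{\partial\phi}-\bar\nu\,\ol{\partial\psi}\,\partial\phi\big)\,dz\wedge d\bar z
\]
is real. Hence $[\psi,\phi]=\frac1{2\pi}\im\int_{|z|=t}\psi\,d\phi$ has the same value for almost all $t$. Averaging in $t$ and using Caccioppoli's inequality, we get
\begin{equation}\label{pair}
|[\psi,\phi]|\le C\sup|\psi|\,\sup|\phi|.
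\end{equation}
Here the suprema are over any annulus about $0$, and $C$ depends only on the ratio of its radii and on $\|\nu\|_\infty$. Using large annuli we find $[\tilde P_{-n},P_k]=0$ for $k<n$. Using small annuli we then find $[\tilde P_{-n},\phi]=c_n[\tilde P_{-n},P_n]$.

Put $\nu_0=\nu(0)\in\R$. As $t\to0$,
\[
t^{-n}P_n(tz)\to\frac{z^n+\nu_0\bar z^n}{1-\nu_0^2},\qquad t^n\tilde P_{-n}(tz)\to\frac{z^{-n}+\nu_0\bar z^{-n}}{1-\nu_0^2},
\]
locally uniformly and weakly in $H^1_\loc(\C\setminus\{0\})$. Therefore $[\tilde P_{-n},P_n]=n/(1-\nu_0^2)\ge1$. The bound for $c_n$ now follows from \eqref{size} and \eqref{pair}.

By \eqref{size}, the series converges locally uniformly in $B_r$, and its sum differs from $\phi$ by a solution vanishing to infinite order at $0$. This solution is zero near $0$ by \eqref{compare}, hence throughout $B_r$. For the last assertion, $c_k=0$ for $k<n$ by definition, and for $k>n$ by \eqref{pair} on large annuli.
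\end{proof}

Fix an open interval $I$ with $0\in I\subset(-1,1)\cap z_1(\Sigma)$.

\begin{lemma}\label{cont}
We have $z_1=z_2$ in $E$. If $p\in I$ and $r'<r<3R_0$, then every symmetric solution $\phi$ for $\nu_1$ in $B_R$ satisfies
\[
\sup_{B(p,r')}|T\phi|\le C\sup_{B(p,r)}|\phi|.
\]
The same holds for $T^{-1}$.
\end{lemma}

\begin{proof}
Let $P_n^j$ be the powers for $\nu_j$. The map $z_2\circ z_1^{-1}$ extends conformally to the exterior region and fixes $0,1,\infty$. By \eqref{compare} and Lemma~\ref{expand}, $TP_n^1=t_nP_n^2$ with $t_n\in\R$. At any $x\in E$, \eqref{compare} and \eqref{size} give $|t_n|^{1/n}\to|z_1(x)/z_2(x)|$. So the holomorphic function $z_1/z_2$ has constant modulus in $E$, and the normalization makes it equal to $1$. In particular $|t_n|^{1/n}\to1$.

Expand $\phi=\sum c_nP_n^1$ in $B_r$. Then $\sum c_nt_nP_n^2$ converges in $B_r$ and obeys the required bound on $B_{r'}$. It equals $T\phi$ near $0$, where $T$ acts pointwise. By unique continuation it equals $T\phi$ in $B_r$. This proves the estimate for $p=0$. For other $p$, repeat the argument in the coordinates $z_j-p$.
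\end{proof}

\subsection{Location of zeros}

\begin{lemma}\label{oka}
Let $\nu=\nu_1$ or $\nu_2$, and let $B=B(p,r)\Subset B_R$ with $p$ real. Let $\phi$ be a symmetric solution near $\ol B$ with no zeros in $\ol B$. Then $\phi$ is a locally uniform limit in $B$ of symmetric solutions in $B_R$ that have no zeros.
\end{lemma}

\begin{proof}
We may assume that $\phi(p)>0$. Fix $\eps>0$. For real $\theta\in C(\ol{B_R})$ with $\theta(\bar z)=-\theta(z)$, put $\mu=\nu e^{-2i\theta}$ in $B_R$, and $\mu=0$ elsewhere. The equation $\dbar\Phi=\mu\ol{\partial\Phi}$ says that $\re\Phi$ solves the equation with conductivity $\sigma'I+\kappa'J$, where $\sigma'+i\kappa'=(1-\mu)/(1+\mu)$, and that $\im\Phi$ is its stream function.

Apply Lemma~\ref{runge} in the disc $B_{R+1}$, with $O=B$ and control on the whole boundary. We obtain a solution $\Phi$ with
\[
\big\|\re\Phi-\log|\phi|\big\|_{H^{1/2}(\partial B)}\le\eps,\qquad \im\Phi(p)=0,
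\]
which is bounded in $H^1(B_{R+1})$ and continuous as a function of $\theta$. Replacing $\Phi$ by the average of $\Phi(z)$ and $\ol{\Phi(\bar z)}$ preserves these properties and makes $\Phi$ symmetric. By the interior estimates, the map $\theta\mapsto\im\Phi|_{\ol{B_R}}$ is continuous with relatively compact range. It has a fixed point by Schauder's theorem. For the corresponding function $\Phi_\eps$, the exponential $e^{\Phi_\eps}$ is a zero-free symmetric solution of \eqref{belt} in $B_R$.

As $\eps\to0$, a subsequence of $\Phi_\eps$ converges weakly in $H^1(B)$, and locally uniformly, to a quasiregular map $\Phi$. Its real part solves a uniformly elliptic equation in divergence form with the continuous boundary value $\log|\phi|$. So it is continuous on $\ol B$. Thus $\tilde\phi=e^\Phi$ solves \eqref{belt} in $B$, $\tilde\phi(p)>0$, and $|\tilde\phi/\phi|\to1$ at $\partial B$.

For $t>1$, Rouch\'e's theorem shows that neither $t\phi-\tilde\phi$ nor $t\tilde\phi-\phi$ vanishes in $B$. Hence $\tilde\phi(p)=\phi(p)$. Letting $t\to1$ and using Hurwitz's theorem, we get $\tilde\phi=\phi$.
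\end{proof}

\begin{proof}[Proof of Proposition~\ref{linear}]
The maps $T^{\pm1}$ preserve winding numbers on the circles $|z|=t$ with $R_0<t<R$. By the argument principle, they take zero-free symmetric solutions in $B_R$ to zero-free ones. Now let $\phi\not\equiv0$ be any symmetric solution in $B_R$, let $p\in I$, and let $r<3R_0$. If $\phi$ has no zeros in $\ol{B(p,r)}$, then Lemmas~\ref{oka} and~\ref{cont} and Hurwitz's theorem show that $T\phi$ has none in $B(p,r)$. The same holds for $T^{-1}$. Therefore
\begin{equation}\label{dist}
\operatorname{dist}(p,\{\phi=0\})=\operatorname{dist}(p,\{T\phi=0\})
\end{equation}
whenever the left-hand side is less than $3R_0$.

Fix $y\in B_{R_0}$ with $\im y>0$. Some nontrivial real combination $Q$ of $P_0^1,P_1^1,P_2^1$ vanishes at $y$. Its winding number on large circles is at most $2$. So its only zeros are $y$ and $\bar y$, each of index one. Let $\psi$ be a symmetric solution for $\nu_1$ in $B_R$ with $\psi(y)=0$. For small real $\eps$, the only zeros of $\phi=Q+\eps\psi$ in $B_{4R_0}$ are $y$ and $\bar y$, by Rouch\'e's theorem. The function $T\phi$ has finitely many zeros in $B_{4R_0}$. By \eqref{dist}, one of them, say $y'$, satisfies $|y'-p|=|y-p|$ for two different $p\in I$. Hence $y'\in\{y,\bar y\}$, and $T\phi(y)=0$. Since this holds for all small $\eps$, we conclude that $T\psi(y)=0$.

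For $g\in X$ and $c\in\R$, the pair $(w_g^1,w_g^{1*}+c)$ defines a symmetric solution in $B_R$, and $T$ takes it to $(w_g^2,w_g^{2*}+c)$. We have therefore shown that
\begin{equation}\label{kernel}
w_g^1(x)=0\quad\Longrightarrow\quad w_g^2(F(x))=0\ \text{ and }\ w_g^{2*}(F(x))=w_g^{1*}(x)
\end{equation}
for $x\in D\cap\ol\Omega$. For $x\in E$ this is immediate.

Fix $g_0\in X$ with $g_0\ge0$ and $g_0\ne0$. In a fixed subdomain of $E$ adjacent to $\Sigma_0$, the nonnegative harmonic function $w_{g_0}^j$ dominates a fixed positive harmonic function. By Harnack's inequality and \eqref{est},
\begin{equation}\label{positive}
1/C\le w_{g_0}^j\le C\quad\text{uniformly on compact subsets of }D.
\end{equation}
Apply \eqref{kernel} to $g-\big(w_g^1(x)/w_{g_0}^1(x)\big)g_0$. This gives \eqref{transfer}, with $\alpha=(w_{g_0}^2\circ F)/w_{g_0}^1$ and $\beta=(w_{g_0}^{2*}\circ F-w_{g_0}^{1*})/w_{g_0}^1$. The bound for $\alpha$ follows from \eqref{positive} and (Q2).
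\end{proof}

\section{Proof of the proposition: the nonlinear step}

Assume \eqref{data}, and extend both laws by $A_j=\xi$ in $E$. By continuity, \eqref{data} holds for all $H^{1/2}$ data compactly supported in $\Gamma$. For $f\in X$, let $u_f^j$ be the solution for $A_j$ in $D$. Define $v_f^j$ by
\[
\nabla v_f^j=JA_j(x,u_f^j,\nabla u_f^j),\qquad v_f^j(x_0)=0.
\]
Replacing $u_f^1$ in $\Omega$ by the $A_2$-solution with the same trace produces an $A_2$-solution in $D$. Hence $u_f^1=u_f^2$ in $E$, and their traces on $\partial\Omega$ agree.

Differentiate \eqref{data} at this common trace. We find that the linearized operators $L_f^1,L_f^2$ satisfy the hypotheses of Section~\ref{s:lin}. Let $z_f^j$, $F_f$, $\alpha_f$, $\beta_f$ be the objects obtained there, and put $G_f=F_f^{-1}$. These maps are the identity in $E$. By (Q2), the family $\{F_f,G_f:f\in X\}$ is equicontinuous on $\ol D$, and $f\mapsto G_f$ is continuous on finite-dimensional subspaces. Along any $C^1$ path $f_s$ in such a subspace, \eqref{transfer} reads
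\begin{equation}\label{velocity}
(\partial_su_{f_s}^2)\circ F_{f_s}=\alpha_{f_s}\partial_su_{f_s}^1,\qquad
(\partial_sv_{f_s}^2)\circ F_{f_s}=\partial_sv_{f_s}^1+\beta_{f_s}\partial_su_{f_s}^1.
\end{equation}

The next lemma says that the change of variables follows the local behavior of the solution, however large the boundary values become.

\begin{lemma}\label{local}
Let $f_s$, $0\le s\le1$, be an affine path in $X$, possibly constant. Let $O,\omega\Subset D$ be open, with $\omega$ connected, $\omega\cap E\ne\emptyset$, and $G_{f_s}(\ol\omega)\subset O$ for all $s$. Let $f_s^n$ be $C^1$ paths in finite-dimensional subspaces of $X$ with $f_0^n=f_0$, and suppose that \eqref{paths} holds for the law $A_1$ with $\tilde u_s=u_{f_s}^1$. Then $G_{f_1^n}\to G_{f_1}$ uniformly on $\ol\omega$.
\end{lemma}

\begin{proof}
Suppose not. Then for some small $\delta>0$, and along a subsequence, there is a first time $s_n$ at which
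\begin{equation}\label{exit}
\max_{\ol\omega}|G_{f_{s_n}^n}-G_{f_{s_n}}|=\delta.
\end{equation}
We take $\delta$ so small that the closed $\delta$-neighborhood $S$ of $\bigcup_sG_{f_s}(\ol\omega)$ lies in $O$. We may assume that $s_n\to s_*$. Write $\hat f_n=f_{s_n}^n$ and $\hat f=f_{s_*}$. By \eqref{paths}, $u_{\hat f_n}^1\to u_{\hat f}^1$ in $H^1(O)$.

For $s\le s_n$ we have $G_{f_s^n}(\ol\omega)\subset S$. On $S$, the functions $\alpha_{f_s^n}$ and $\partial_su_{f_s^n}^1$ are bounded independently of $n$ and $s$, by Proposition~\ref{linear} and \eqref{paths}. Integrating the first identity in \eqref{velocity}, we see that $u_{\hat f_n}^2$ is bounded on $\omega$ independently of $n$. The difference $u_{\hat f_n}^2-u_{\hat f}^2$ solves an equation of class $\cL$. It tends to zero in $\omega\cap E$, since this set is contained in $O$ and $u^2=u^1$ there. By Lemma~\ref{ucp}, it tends to zero in $H^1_\loc(\omega)$.

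By (i), the coefficients of $L_{\hat f_n}^1$ converge in measure on $O$ to those of $L_{\hat f}^1$. Likewise, the coefficients of $L_{\hat f_n}^2$ converge in measure on $\omega$ to those of $L_{\hat f}^2$. By (Q2), we may assume that $z_{\hat f_n}^j$ converges to a quasiconformal map $\zeta_j$. Then $\zeta_1$ has the same Beltrami coefficient as $z_{\hat f}^1$ in $O$, and $\zeta_2$ has the same coefficient as $z_{\hat f}^2$ in $\omega$.

The limit $G=\zeta_1^{-1}\circ\zeta_2$ of the maps $G_{\hat f_n}$ takes $\omega$ into $S\subset O$. Hence
\[
z_{\hat f}^1\circ G\circ(z_{\hat f}^2)^{-1}=\big(z_{\hat f}^1\circ\zeta_1^{-1}\big)\circ\big(\zeta_2\circ(z_{\hat f}^2)^{-1}\big)
\]
is holomorphic in the connected set $z_{\hat f}^2(\omega)$. It is the identity on $z_{\hat f}^2(\omega\cap E)$, hence on all of $z_{\hat f}^2(\omega)$. Thus $G=G_{\hat f}$ on $\omega$, and by continuity on $\ol\omega$. This contradicts the limit of \eqref{exit}.
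\end{proof}

\begin{lemma}\label{const}
The map $F_f$ does not depend on $f\in X$.
\end{lemma}

\begin{proof}
Fix $f\in X$ and a compact Jordan arc $\ell\subset D$ that meets $E$. The set
\[
Z=\bigcup_{0\le s\le1}G_{sf}(\ell)
\]
is a compact connected subset of $D$. Let $Y$ be the unbounded component of $\R^2\setminus Z$. Then $Y\cap D$ is connected and meets $E$. We claim that
\begin{equation}\label{claim}
\begin{gathered}
\text{if }y\in\ell,\ s_0\in[0,1]\text{ and }x=G_{s_0f}(y)\in\partial Y,\\
\text{then }G_{s_1f}(y)=x\text{ for all }s_1\in[0,1].
\end{gathered}
\end{equation}

Let $x'\in Y\cap D$, and join $x'$ to $E$ by a polygonal arc $\ell'\subset Y\cap D$. Choose smooth Jordan domains $O\supset Z$ and $O'\supset\ell'$, compactly contained in $D$ and with disjoint closures. For $\partial O$ one can take a level curve, close to $\partial Y$, of a Riemann map of $Y\cup\{\infty\}$. Put $f_s=((1-s)s_0+ss_1)f$. Apply Lemma~\ref{nlrunge} on $O\cup O'$, with control on $\Sigma_0$, to
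\[
\tilde u_s=u_{f_s}^1\ \text{ in }O,\qquad \tilde u_s=u_{f_0}^1\ \text{ in }O'.
\]
This gives paths $f_s^n$ starting at $f_0$.

We use Lemma~\ref{local} twice. First take the set $O$, the path $f_s$, and a thin neighborhood of $\ell$. Then take the set $O'$, the constant path $f_0$, and a thin neighborhood of $F_{f_0}(\ell')$. With $y'=F_{f_0}(x')$, we obtain
\[
G_{f_1^n}(y)\to G_{s_1f}(y),\qquad G_{f_1^n}(y')\to x'.
\]
All the maps $G_{f_1^n}$ have a common modulus of continuity $\varpi$, independent of $x'$. Therefore $|G_{s_1f}(y)-x'|\le\varpi(|y-y'|)$. Now let $x'\to x$ within $Y$. Then $y'\to y$, and \eqref{claim} follows.

Every point of $\partial Y$ lies in $Z$, so \eqref{claim} with $s_1=0$ gives $\partial Y\subset G_0(\ell)$. The complement of the arc $G_0(\ell)$ is connected, meets $Y$, and avoids $\partial Y$. So it is contained in $Y$, and $Z=G_0(\ell)$. An arc has empty interior, so $\partial Y=Z$. Thus \eqref{claim} applies to every $y\in\ell$ with $s_0=0$, and $G_f=G_0$ on $\ell$. Every point of $D$ lies on such an arc.
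\end{proof}

We write $F$ for the common map. It is the identity on $\ol E$, so it takes $\Omega$ onto itself and fixes $\Gamma'$ pointwise.

\begin{lemma}\label{solutions}
For all $f\in X$, we have $u_f^2\circ F=u_f^1$ and $v_f^2\circ F=v_f^1$.
\end{lemma}

\begin{proof}
Fix $x\in D$. By \eqref{positive}, the derivative of $u_f^1(x)$ in the direction $g_0$ is bounded below by a positive constant independent of $f$. Given $f$, put $t=u_f^1(x)$. There is then a unique $C^1$ function $c(s)$ with $u_{sf+c(s)g_0}^1(x)=t$, and $c(1)=0$. By \eqref{velocity}, the quantities $u^2(F(x))$ and $v^2(F(x))-v^1(x)$ are constant along this path. At $s=0$ the path depends only on $x$ and $t$. Consequently
\[
u_f^2(F(x))=\mathcal G(x,u_f^1(x)),\qquad v_f^2(F(x))-v_f^1(x)=\mathcal H(x,u_f^1(x)),
\]
where $\mathcal G,\mathcal H$ are independent of $f$ and continuous in the second variable. Applying \eqref{velocity} along $\R g_0$ gives $|\mathcal G(x,t)|\le C|t|$, locally uniformly in $x$.

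Now fix $t\in\R$ and a smooth Jordan domain $O\Subset D$ containing $x$ and $x_0$. Constants solve both equations. By Lemma~\ref{nlrunge}, there are $f_n\in X$ with $u_{f_n}^1\to t$ in $H^1(O)$, hence in $W^{1,q}_\loc(O)$. The bound for $\mathcal G$ shows that $u_{f_n}^2$ is locally bounded in $F(O)$, independently of $n$. It tends to $t$ in $O\cap E$. By Lemma~\ref{ucp}, $u_{f_n}^2\to t$ in $W^{1,q}_\loc(F(O))$.

Since $|\nabla v^j|\le\lambda|\nabla u^j|$ and $v^j(x_0)=0$, the functions $v_{f_n}^1$ and $v_{f_n}^2\circ F$ tend to zero locally uniformly in $O$. Evaluating at $x$ gives $\mathcal G(x,t)=t$ and $\mathcal H(x,t)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Differentiate the identities of Lemma~\ref{solutions}, and use $DF^TJ=(\det DF)\,J\,DF^{-1}$. This gives \eqref{fluxes} for $u=u_f^1$, $f\in X$. By Lemma~\ref{nlrunge}, any solution in $H^1(B)$ is a limit of such solutions. Along a subsequence, the functions and their gradients converge almost everywhere. Both sides of \eqref{fluxes} are continuous in $(t,\xi)$, so the identity passes to the limit.
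\end{proof}

\section{Proof of the theorem}

If $A_1=F^*A_2$ and $F|_\Gamma=\mathrm{id}$, then composition with $F$ takes $A_2$-solutions to $A_1$-solutions. It preserves traces supported in $\Gamma$, and the change of variables formula gives \eqref{data}.

Conversely, assume \eqref{data}, and let $F$ be given by Proposition~\ref{prop}. Put $\mathcal R=A_1-F^*A_2$. By (i), (ii) and quasiconformality, $\mathcal R(x,t,0)=0$ and
\begin{equation}\label{lip}
|\mathcal R(x,t,\xi)-\mathcal R(x,t',\xi')|\le C|\xi-\xi'|+C(1+|DF(x)|)|t-t'|.
\end{equation}
Fix $(t,\xi)$. Let $x_1\in\Omega$ be a Lebesgue point of $|DF|$ and of the bounded functions $A_1(\cdot,t,\xi)$ and $\mathcal R(\cdot,t,\xi)$. Let $u_r$ be the $A_1$-solution in $B=B(x_1,r)$ with boundary value $t+\xi\cdot(x-x_1)$. Since $A_1(x,\cdot,0)=0$, the maximum principle gives $|u_r-t|\le r|\xi|$. Test the equation with $u_r-t-\xi\cdot(x-x_1)$. By strong monotonicity,
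\[
\|\nabla u_r-\xi\|_{L^2(B)}\le\lambda\|A_1(\cdot,u_r,\xi)-A_1(x_1,t,\xi)\|_{L^2(B)}=o(r).
\]
Proposition~\ref{prop} gives $\mathcal R(x,u_r,\nabla u_r)=0$ in $B$. So \eqref{lip} implies $\int_B|\mathcal R(x,t,\xi)|\,dx=o(r^2)$, and $\mathcal R(x_1,t,\xi)=0$. Taking a countable dense set of $(t,\xi)$, we conclude that $A_1=F^*A_2$.

We next show that $F$ fixes all of $\Gamma$. Let $f\in C_c^\infty(\Gamma)$, and let $u_1,u_2$ be the two solutions in $\Omega$ with boundary value $f$. Then $u_1$ and $u_2\circ F$ both solve the equation for $A_1$, and they have the same Cauchy data on $\Gamma'$. Their difference, extended by zero to $E$, solves an equation of class $\cL$ in $D$. It vanishes by Lemma~\ref{ucp}. Hence $f\circ F=f$ on $\partial\Omega$ for every such $f$, and $F|_\Gamma=\mathrm{id}$.

Finally, suppose that both laws are isotropic. Their scalar conductivities are positive for $\xi\ne0$. The identity $A_1=F^*A_2$ then says that, for almost every $x$, every nonzero $\xi$ is an eigenvector of $(DF^TDF)^{-1}$. So $F$ is conformal. Since it fixes a boundary arc, it is the identity, and $A_1=A_2$. \qed

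\end{document}
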